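\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Old}{\mathsf{Old}}
\newcommand{\card}{\mathsf{card}}
\newcommand{\tup}{\mathsf{tup}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PAZ}{\mathsf{PA}(\mathsf Z)}
\newcommand{\sot}{\mathsf S^1_2}

\title{The Small-Is-Standard Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
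By Visser's small-is-very-small principle, a restricted sequential theory that finds a witness in a sufficiently short definable cut already finds one below a standard number. Our central result is that the cut can be made standard outright. For each large enough $n$ there is one cut $J_n$, of complexity $n+O(1)$, such that every model of a sequential theory with axioms of complexity $\leq n$ has a $\Sigma_n$-elementary extension in which $J_n$ consists of exactly the standard numbers. Vaught's set theory suffices in place of sequentiality.

For such theories we prove the following as well. (i) The small-is-very-small principle survives the addition of the unrestricted $\omega$-rule for $J_n$. (ii) If the theory is consistent, $J_n$ is sound for all arithmetical sentences. (iii) Any set can take the place of the standard numbers: every model, of any cardinality, is definable together with all its relations in one of its $\Sigma_n$-elementary extensions. (iv) If the theory is consistent, one parameter-free translation produces from its models every structure of a given finite signature.

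The complexity bound is optimal up to the additive constant, and the coding hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A definable cut is a theory's guess at the standard numbers. Compactness ensures that every guess is wrong somewhere. This paper is about guesses that are also exactly right somewhere.

A theory is \emph{restricted} if its axioms have bounded depth of quantifier alternations. Building on theorems of Friedman (see \cite{Sm}) and Kraj\'{\i}\v{c}ek \cite{Kr}, Visser constructed cuts $\Im_n$ with the following property \cite[Theorem 3.3]{Vi18}. Suppose $U$ is restricted and sequential, and $n$ is large compared to the complexities of $U$ and $B$. If $U\vdash\exists x\in\Im_n\,B(x)$, then $U\vdash\bigvee_{q\leq k}B(\underline q)$ for some $k$. This is the small-is-very-small principle. It cannot be iterated on a fixed cut, because statements about $\Im_n$ are too complex to serve as $B$. Accordingly, it yields reflection for $\Sigma^0_2$-sentences, and models in which the \emph{intersection} of all definable cuts is standard \cite[Sections 5 and 6]{Vi18}.

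Visser points out that the latter result falls well short of McAloon's theorem \cite{Mc}, by which a restricted arithmetical theory consistent with $\PA$ has a model where the standard numbers are \emph{definable}. We prove the full analogue of McAloon's theorem for sequential theories, and then replace the standard numbers by an arbitrary set.

The closest results on definability of the standard cut that we know of all concern arithmetic. Besides McAloon's, there are Lessan's results on definable hulls (see \cite{En}) and the results on existentially closed models by Robinson \cite{Ro}, Hirschfeld and Wheeler \cite{HW}, and Adamowicz, Cord\'on-Franco and Lara-Mart\'{\i}n \cite{ACL}. The last of these gives a $\Pi_1$-definition in every existentially closed model of $\mathrm I\Delta_0+\mathsf{exp}$. From this tradition we take the idea that in an existentially closed model each true universal statement has a standard existential reason. Our use of it needs no induction, no proof predicate and no numbers. For arbitrary sets we also use Woodin's universal algorithm \cite{Wo,BE}, in the form given by Hamkins \cite{Ha1}.

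Later work on sequential theories includes the incompleteness of the consistent restricted ones, due to Enayat and Visser \cite{EV}, and the flexible formulas of {\L}e{\l}yk and Wcis{\l}o \cite{LW}. Recently Visser \cite{Vi26} showed, for recursively enumerable theories interpreting $\mathsf R$, that if the numerical instances of one formula can be added consistently, they follow from one sentence that can be added consistently. These results do not provide a definable standard cut.

\subsection{Contents of the Paper}
Section~\ref{basic} supplies partial satisfaction predicates and closed models. Section~\ref{central} contains the central argument, Theorem~\ref{fin}, and the resulting strengthening of the small-is-very-small principle, Theorem~\ref{sis}. Section~\ref{refl} derives reflection for all arithmetical sentences. In Section~\ref{ground} we prove our strongest result, Theorem~\ref{main}, which makes a whole model definable in a partially elementary extension. Section~\ref{limits} shows that the hypotheses and the complexity bound are needed.

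\section{Basic Notions and Facts}\label{basic}

\subsection{Theories and Complexity}
We fix a finite relational signature $\Theta$ with identity. A theory may use, in addition, any number of constants, and its set of axioms may have any complexity. Formulas contain no constants or parameters unless we say otherwise. We write $M$ for the universe of $\M$ and $\varphi(\M)$ for the relation that $\varphi$ defines in $\M$.

A formula is $\Sigma_n$ if it consists of $n$ alternating, possibly empty, blocks of quantifiers, starting with $\exists$, followed by a quantifier-free matrix. The class $\Pi_n$ is dual. We identify logically equivalent formulas when this is harmless. For $n\geq1$ these classes then coincide with the $\Sigma^\ast_n$ and $\Pi^\ast_n$ of \cite{Vi18}. A theory is \emph{$n$-restricted} if it is axiomatized by $\Sigma_n$-sentences.

We write $\M\prec_n\K$ if $\M$ is a substructure of $\K$ and the two agree on $\Sigma_n$-formulas with parameters from $M$. In that case $\Sigma_{n+1}$-formulas are preserved upwards. In particular, $\K$ satisfies every $n$-restricted theory that $\M$ satisfies.

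Formulas $\varphi_n$ have \emph{complexity $n+O(1)$} if $\varphi_n\in\Sigma_{n+c}$ for some constant $c$. The constant may depend on the signatures, the membership formula and the interpretation of arithmetic under discussion. It never depends on $n$, on the theory or on the model.

\subsection{Translations and Cuts}
Translations and interpretations are as in \cite[Section 2.2]{Vi18}, and are parameter-free. We write $\tau(\M)$ for the structure that $\tau$ defines in $\M$, taken modulo the translation of identity. Our notation treats interpretations as one-dimensional; for higher dimensions, read tuples for elements.

If $N$ interprets $\sot$, an \emph{$N$-cut} is a downwards closed class of $N$-numbers that contains $0$ and is closed under successor, addition, multiplication and smash. We write $B(\underline q)$ for: there is a chain of $q$ successor steps from a zero of $N$ to an $x$ with $B(x)$. If $B$ and the formulas of $N$ are $\Sigma_n$, then so is $B(\underline q)$.

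\subsection{Vaught Theories}
We fix a $\Theta$-formula $x\in y$ and put $\hat a:=\{b\mid b\in a\}$. A structure is a \emph{Vaught model} if each of its finite subsets has the form $\hat a$. In other words, it satisfies, for all $k\geq0$, the axiom
\[\forall x_0\ldots\forall x_{k-1}\,\exists y\,\forall u\,\Big(u\in y\leftrightarrow\bigvee_{i<k}u=x_i\Big)\]
of Vaught's set theory \cite{Va,Vi12}. Extensionality is not assumed. A \emph{Vaught theory} is a theory that proves these axioms. A sequential theory has a membership formula with an empty set and adjunction, so it is a Vaught theory. Vaught models are infinite. We call $a$ \emph{finite} if $\hat a$ is really finite, and then write $|a|$ for its size.

Let $\mathsf{pair}(u,v,w)$ say that $\hat w=\{a,b\}$ for some $a,b$ with $\hat a=\{u\}$ and $\hat b=\{u,v\}$. Iterating, we obtain formulas $\tup_k(\vec u,w)$ for $k\geq1$, where $\tup_1(u,w)$ is $u=w$. In a Vaught model every $k$-tuple has a code $w$, and the code determines the tuple. Put
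\[\rel_k(r,\vec u):\leftrightarrow\exists w\,(w\in r\wedge\tup_k(\vec u,w)).\]
We usually write $r(\vec u)$ for this. Every finite $k$-ary relation is \emph{coded}, that is, equal to $\{\vec u\mid r(\vec u)\}$ for some $r$.

Vaught's axioms and the formulas $\tup_k$ and $\rel_k$ have complexity bounded independently of $k$. We fix $n_0\geq1$ such that all of them are $\Sigma_{n_0}$. \emph{From now on, $n\geq n_0$.} Thus a $\Sigma_n$-elementary extension of a Vaught model is a Vaught model.

\subsection{Satisfaction}
Partial satisfaction predicates for Vaught theories go back to \cite{Va}. We need a version that uses no numbers. The variables of a block will be indexed by a set $s$, and a matrix will be specified by a set $e$ of examples.

Let $\mathsf{fun}(s,f)$ be $\forall i\in s\,\exists!u\,f(i,u)$. Given $s$, $x$, $y$, $\vec f=f_1,\ldots,f_n$ and $\vec g=g_1,\ldots,g_n$, write $u\sim v$ for
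\[(u=x\wedge v=y)\vee\bigvee_{1\leq j\leq n}\exists i\in s\,(f_j(i,u)\wedge g_j(i,v)).\]
Let $\Mat_n(s,e,x,\vec f\,)$ say that there are $y,\vec g$ such that $e(y,\vec g\,)$, each $g_j$ satisfies $\mathsf{fun}(s,g_j)$, and
\[\forall\vec u\,\forall\vec v\,\Big(\bigwedge_l u_l\sim v_l\to(P\vec u\leftrightarrow P\vec v\,)\Big)\]
holds for each predicate $P$ of $\Theta$, identity included. Define
\[\Sat_n(s,e,x):\leftrightarrow\exists f_1\,\forall f_2\ldots Qf_n\;\Mat_n(s,e,x,\vec f\,),\]
where each $f_j$ is relativized to $\mathsf{fun}(s,\cdot)$. The complexity of $\Mat_n$ is bounded independently of $n$, so $\Sat_n$ has complexity $n+O(1)$.

\begin{lemma}\label{sat}
Let $\M$ be a Vaught model and let $\hat s=\{i_0,\ldots,i_{k-1}\}$ have $k$ elements.
\begin{enumerate}[a.]
\item As $e$ varies, the conditions $\Mat_n(s,e,x,\vec f\,)$ on $x$ and on functions $\vec f$ on $s$ are exactly the quantifier-free conditions on the tuple formed by $x$ and the values $f_j(i_l)$.
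\item The sets $\Sat_n(s,e,\M)$ are exactly the sets defined by $\Sigma_n$-formulas with $n$ blocks of $k$ variables each. There are only finitely many of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $\Mat_n$ says that the tuple has the same quantifier-free type as one of the tuples given by an example $(y,\vec g\,)$ in $e$. There are finitely many such types, and each is described by a formula. So the condition is quantifier-free. Conversely, given a quantifier-free $\theta$, pick one example for each type that is realized in $\M$ and implies $\theta$, and let $e$ code this finite set of examples. This proves (a). Since every map from $\hat s$ to $M$ is coded, a quantifier over $f_j$ amounts to a block of $k$ quantifiers. This gives (b).
\end{proof}

\begin{lemma}\label{noncollapse}
In every Vaught model, some set defined by a $\Pi_n$-formula $\pi(x)$ is not defined by any $\Sigma_n$-formula.
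\end{lemma}

\begin{proof}
Suppose this fails in $\M$. Let $\pi(\vec x)$ be $\Pi_n$ with $k\geq1$ variables. The $\Pi_n$-formula $\forall\vec x\,(\tup_k(\vec x,w)\to\pi(\vec x))$ is equivalent in $\M$ to a $\Sigma_n$-formula $\sigma(w)$. So $\pi(\vec x)$ is equivalent to the $\Sigma_n$-formula $\exists w\,(\tup_k(\vec x,w)\wedge\sigma(w))$. Hence the formulas equivalent in $\M$ to $\Sigma_n$-formulas are closed under negation, as well as under conjunction and $\exists$. So they comprise all formulas. In particular, by Lemma~\ref{sat}, the formula
\[D(w):\leftrightarrow\exists s\,\exists e\,(\mathsf{pair}(s,e,w)\wedge\neg\,\Sat_n(s,e,w))\]
defines $\Sat_n(s,e,\M)$ for some $s,e$. For a code $w$ of this pair we get $D(w)\leftrightarrow\neg D(w)$.
\end{proof}

\subsection{Closed Models}
Call $\K$ \emph{$n$-closed} if, whenever $\pi(x)$ is $\Pi_n$ and $a\in\pi(\K)$, there is a $\Sigma_n$-formula $\sigma(x)$ with $a\in\sigma(\K)\subseteq\pi(\K)$. We stress that $\sigma$ has no parameters. The next lemma is the familiar construction of existentially closed models (cf.\ \cite{Ho}). Part (b) is needed only in Section~\ref{ground}.

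\begin{lemma}\label{closed}
Let $\M$ be infinite.
\begin{enumerate}[a.]
\item There is an $(n+1)$-closed $\K$ with $\M\prec_n\K$.
\item There is an $(n+1)$-closed $\K_0$ with universe $\omega$ and with the same $\Sigma_{n+1}$-theory as $\M$, whose $\Sigma_{n+1}$-diagram is recursive in the Turing jump of that theory.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the set of $\Pi_{n+1}$-sentences true in $\M$. Let $\Gamma_0$ be the set of $\Sigma_{n+1}$-sentences true in $\M$, where for (a), but not for (b), we allow names for the elements of $M$. Let $\kappa$ be the cardinality of $M$ for (a), and $\omega$ for (b). Add $\kappa$ new constants and list the $\Sigma_{n+1}$-sentences of the resulting language as $(\varphi_\xi)_{\xi<\kappa}$.

At stage $\xi$, add $\varphi_\xi$ to $\Gamma_\xi$ if it is consistent with $T\cup\Gamma_\xi$. If it is added and has the form $\exists x\,\psi(x)$, also add $\psi(c)$, for a new constant $c$ not used so far. Take unions at limits, and call the final set $\Gamma$. Let $\mathcal L\models T\cup\Gamma$, and let $\K$ be the substructure of $\mathcal L$ formed by the values of the constants.

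Every $\Sigma_{n+1}$-sentence true in $\mathcal L$ was added at its stage. So each true existential one has a witness in $\K$, and the Tarski--Vaught induction gives $\K\prec_{n+1}\mathcal L$. Hence $\K\models T$, and $\Gamma$ is the $\Sigma_{n+1}$-diagram of $\K$.

Suppose $\K\models\pi(c)$, with $\pi\in\Pi_{n+1}$. Then $\neg\pi(c)$ was rejected at its stage. So $T\vdash\gamma(c,\vec d\,)\to\pi(c)$, where $\gamma$ is a conjunction of members of $\Gamma$ and $\vec d$ lists its other constants. As $T$ contains no constants, $\sigma(x):=\exists\vec y\,\gamma(x,\vec y\,)$ satisfies $c\in\sigma(\K)\subseteq\pi(\K)$. Thus $\K$ is $(n+1)$-closed.

In case (a), $\K\models\Gamma_0$ gives $\M\prec_n\K$. In case (b), $\K\models T\cup\Gamma_0$ shows that $\K$ is infinite and has the same $\Sigma_{n+1}$-theory as $\M$. Each stage asks one consistency question, which the jump of that theory answers. Enumerating the first names of the elements gives the required copy on $\omega$.
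\end{proof}

\section{Small-Is-Standard Principles}\label{central}

We first give the central argument in its pure form, without numbers. The idea is that a set is infinite precisely when it supplies enough variables to explain all the instances of a suitable $\Pi_n$-formula.

Let $\Cov_n(s,a,b)$ be the following formula: for every $x$ with $\neg\,\Sat_n(a,b,x)$, there are $t,e$ such that
\[\hat t\subseteq\hat s\ \wedge\ \Sat_n(t,e,x)\ \wedge\ \forall y\,(\Sat_n(t,e,y)\to\neg\,\Sat_n(a,b,y)).\]
Call a class \emph{inductive} if it contains every $s$ with $\hat s=\emptyset$, and contains $s'$ whenever it contains an $s$ with $\hat{s'}=\hat s\cup\{u\}$ for some $u$. Define
\[\Fin_n(s):\leftrightarrow\forall a\,\forall b\,\big(\{t\mid\neg\,\Cov_n(t,a,b)\}\text{ is inductive}\to\neg\,\Cov_n(s,a,b)\big).\]
This formula has complexity $n+O(1)$. We say that $\Fin_n$ is \emph{correct} in $\K$ if it defines exactly the finite elements.

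\begin{theorem}\label{fin}
The formula $\Fin_n$ is correct in every $n$-closed Vaught model. Hence every Vaught model has a $\Sigma_n$-elementary extension in which $\Fin_{n+1}$ is correct.
\end{theorem}

\begin{proof}
Let $\K$ be an $n$-closed Vaught model and take $\pi(x)$ from Lemma~\ref{noncollapse}. By Lemma~\ref{sat}, there are $a,b$ such that $\Sat_n(a,b,\K)$ is the complement of $\pi(\K)$. So $\Cov_n(s,a,b)$ says that $\pi(\K)$ is a union of sets $\Sat_n(t,e,\K)$ with $\hat t\subseteq\hat s$.

Suppose $s$ is infinite, and let $x\in\pi(\K)$. By closedness there is a $\Sigma_n$-formula $\sigma$ with $x\in\sigma(\K)\subseteq\pi(\K)$. After padding, its $n$ blocks have a common length $k$. Choose $t$ with $\hat t\subseteq\hat s$ and $|t|=k$. By Lemma~\ref{sat}, $\sigma(\K)=\Sat_n(t,e,\K)$ for some $e$. Thus $\Cov_n(s,a,b)$ holds.

Suppose $s$ is finite. By Lemma~\ref{sat}, there are only finitely many sets $\Sat_n(t,e,\K)$ with $\hat t\subseteq\hat s$, and each is defined by a $\Sigma_n$-formula. The same then holds for any union of them. By the choice of $\pi$, $\Cov_n(s,a,b)$ fails.

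So $\neg\,\Cov_n(\cdot,a,b)$ defines the class of finite elements, which is inductive. Hence every element of $\Fin_n(\K)$ is finite. Conversely, in a Vaught model every inductive class contains all finite elements, by induction on their size. This proves the first claim. The second follows by Lemma~\ref{closed}(a).
\end{proof}

Now let $N$ be an interpretation of $\sot$ in a Vaught theory $U$. Every sequential theory has such an interpretation. Let $\mathsf{St}_n(x)$ say that $x$ is an $N$-number and that there is an $s$ with $\Fin_{n+1}(s)$ such that:
\begin{itemize}
\item $\hat s$ consists of $N$-numbers and contains a zero;
\item every $y\in s$ is $N$-equal to $x$ or has a successor in $\hat s$.
\end{itemize}
Define
\[x\in J_n:\leftrightarrow x\text{ is an $N$-number}\wedge(\mathsf{St}_n\text{ is an $N$-cut}\to\mathsf{St}_n(x)).\]
Then $U$ proves that $J_n$ is an $N$-cut. The formula $J_n$ has complexity $n+O(1)$, and does not depend on the axioms of $U$.

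Let $U^\omega$ be the closure of $U$ under first-order logic and the $\omega$-rule
\[\frac{\neg\,C(\underline q)\quad\text{for all }q\in\omega}{\neg\,\exists x\in J_n\,C(x)}.\]
Here $C$ is \emph{any} formula of the language of $U$. It may mention $J_n$, and applications of the rule may be nested to any depth.

\begin{theorem}[Small is standard]\label{sis}
Let $U$ be an $n$-restricted Vaught theory, for instance a sequential one. Let $N$ be an interpretation of $\sot$ in $U$ given by $\Sigma_n$-formulas.
\begin{enumerate}[a.]
\item Every model of $U$ has a $\Sigma_n$-elementary extension that satisfies $U$ and in which $J_n$ consists of exactly the standard numbers.
\item $U^\omega$ is conservative over $U$ for $\Pi_{n+1}$-sentences.
\item Let $B(x)$ be $\Sigma_n$, possibly with constants. If $U^\omega\vdash\exists x\in J_n\,B(x)$, then $U\vdash\bigvee_{q\leq k}B(\underline q)$ for some $k$.
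\end{enumerate}
\end{theorem}

\begin{proof}
Let $\M\models U$. By Theorem~\ref{fin}, take $\K\succ_n\M$ in which $\Fin_{n+1}$ is correct. Then $\K\models U$. A standard number $x$ satisfies $\mathsf{St}_n$, since we can let $\hat s$ consist of representatives of $0,\ldots,x$. If $x$ is non-standard, any $s$ with the two listed properties contains representatives of all standard numbers, and so is infinite. Thus $\mathsf{St}_n$ defines the standard numbers of $N(\K)$. These form a cut, so $J_n$ defines them too. This proves (a).

The $\omega$-rule preserves truth in $\K$, so $\K\models U^\omega$. A $\Pi_{n+1}$-sentence that is false in $\M$ is false in $\K$. This proves (b).

If the conclusion of (c) fails, compactness lets us choose $\M$ to satisfy all the $\Pi_n$-sentences $\neg\,B(\underline q)$. They remain true in $\K$. So $\K$ is a model of $U^\omega$ in which $B$ has no witness in $J_n$.
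\end{proof}

\begin{remark}
If we take $U$ sequential and weaken (c) by writing $U$ for $U^\omega$, we obtain the small-is-very-small principle, with $J_n$ in the role of Visser's cut. Part (a) is the analogue of McAloon's theorem. The gain has a price: Visser's syntactic proof extracts $k$ from a given derivation by cut-elimination, whereas our proof gives no explicit bound on $k$.
\end{remark}

\section{Reflection}\label{refl}

The reflection principle of \cite[Theorem 6.1]{Vi18} covers $\Sigma^0_2$-sentences, on a cut that depends on their complexity. With a standard cut both limitations disappear.

\begin{theorem}
Let $U$ and $N$ be as in Theorem~\ref{sis}. Then
\[U+\{C^{J_n}\mid C\text{ is a true arithmetical sentence}\}\]
is $\Pi_{n+1}$-conservative over $U$. In particular, if $U$ is consistent and $U\vdash C^{J_n}$, then $C$ is true.
\end{theorem}

\begin{proof}
The extensions provided by Theorem~\ref{sis}(a) satisfy the displayed theory, and $\Pi_{n+1}$-sentences are preserved downwards from them. If $U$ is consistent, one such extension exists, and it satisfies $C^{J_n}$ only for true $C$.
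\end{proof}

\section{The Ground Model Regained}\label{ground}

So far we have made one countable set definable. We now do the same for an arbitrary set. The plan is to find a closed model that interprets, and is definable in, an expansion $(\mathbb N,Z)$ of the standard model of arithmetic. This lets us transfer a construction on models of arithmetic to Vaught models.

Let $L$ be the language of arithmetic with an extra unary predicate $\mathsf Z$. For $L$-formulas we use the usual hierarchy $\Sigma^0_m$, $\Pi^0_m$, in which bounded quantifiers are not counted. In translations of $L$ we replace the operations by their graphs.

\subsection{Arithmetic from Finiteness}
Call a $\Sigma_n$-sentence \emph{normal} if, for some $k$, its $j$-th block is $v_{j,0},\ldots,v_{j,k-1}$, for $j=1,\ldots,n$. Let $Z_n(\K)$ be the set of G\"odel numbers of the normal $\Sigma_n$-sentences true in $\K$. This set is Turing equivalent to the $\Sigma_n$-theory of $\K$.

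\begin{lemma}\label{arith}
There is a translation $\nu_n$ of $L$, with domain $\Fin_n$ and of complexity $n+O(1)$, with the following property. If $\Fin_n$ is correct in the Vaught model $\K$, then $t\mapsto|t|$ induces an isomorphism from $\nu_n(\K)$ onto $(\mathbb N,Z_n(\K))$.
\end{lemma}

\begin{proof}
All finite relations are coded. So, for finite elements, we can express $|t|=|t'|$ and $|t|<|t'|$ by the existence of a coded bijection, respectively a coded non-surjective injection. We express $|t|+|t'|=|t''|$ by two coded injections whose ranges partition $\hat{t''}$, and $|t|\cdot|t'|=|t''|$ by a coded bijection from $\hat t\times\hat{t'}$ to $\hat{t''}$. We can therefore speak about numbers, and hence about syntax. A finite function from numbers, or from pairs of numbers, to $K$ is coded by choosing a representative of each number involved. In particular we can quantify over finite assignments.

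Let $\mathsf{Tr}(\theta,\alpha)$ say that some number codes a set of subformulas of the quantifier-free formula $\theta$ that contains $\theta$, contains an atomic subformula just when it is true under the assignment $\alpha$, and respects the connectives. This defines satisfaction for quantifier-free formulas.

Let $\mathsf Z^{\nu_n}(t)$ say that $|t|$ is the number of a normal $\Sigma_n$-sentence, with matrix $\theta$ and block length $k$, and that there are $s$, $e$ and a coded bijection $h:\{0,\ldots,k-1\}\to\hat s$ such that:
\begin{enumerate}[i.]
\item $\Mat_n(s,e,x,\vec f\,)\leftrightarrow\mathsf{Tr}(\theta,\alpha)$, for all $x$, all functions $\vec f$ on $s$, and all assignments $\alpha$ with $\alpha(v_{j,l})=f_j(h(l))$ for all $j,l$;
\item $\forall x\,\Sat_n(s,e,x)$.
\end{enumerate}
By Lemma~\ref{sat}(a), we can always satisfy (i). Given (i), condition (ii) is equivalent to the truth of the sentence.

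Finally, ``$t$ has exactly $j$ elements'' has complexity independent of $j$. So all these definitions put only a bounded number of quantifier alternations in front of $\Fin_n$ and $\Sat_n$.
\end{proof}

\subsection{The Arithmetical Case}
Let $\PAZ$ be Peano Arithmetic with induction for all $L$-formulas, and fix $m\geq1$. A \emph{$k$-proof} is a derivation from the first $k$ axioms of $\PAZ$ and one true $\Pi^0_m$-sentence. We formalize this with the usual $\Pi^0_m$ truth definition, so that being a $k$-proof is $\Pi^0_m$. We use the standard reflection theorem (see \cite{KL,HP}; the extra predicate does not affect its proof): for each standard $k$ and each formula $\varphi(\vec x)$, the theory $\PAZ$ proves that, for all $\vec x$, if the numerical instance of $\varphi$ at $\vec x$ has a $k$-proof, then $\varphi(\vec x)$.

Step 1 below is the universal algorithm in the form of \cite[Theorem 18]{Ha1}, a version of which is also due to Blanck \cite{Bl}. We include the argument because we need it relative to $\mathsf Z$. Hamkins \cite{Ha2} runs the algorithm along a tower of rising complexity to make countably many elements definable. In Step 2 we keep the complexity fixed and feed the algorithm approximations to a set.

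\begin{lemma}\label{subset}
There is a $\Pi^0_{m+1}$-formula $\mu_m(x)$ with the following property. For every $Z\subseteq\omega$, every $\N\succ(\mathbb N,Z)$ and every subset $X$ of $\N$, there is a $\Sigma^0_m$-elementary extension $\N'$ of $\N$ with $\mu_m(\N')=X$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By the Fixed Point Lemma, we find a formula $F(i,u)$ that expresses in $\PAZ$ that stage $i$ of the following procedure succeeds with output $u$. Here $E(i,u)$ abbreviates $F(i,u)\wedge\neg\,\exists w\,F(i+1,w)$.
\begin{quote}
Stage $i$ is entered if all earlier stages have succeeded. It looks for the least triple $\langle k,u,p\rangle$ such that $p$ is a $k$-proof of $\neg E(\underline i,\underline u)$ and, if $i>0$, also $k<k_{i-1}$. If there is one, the stage succeeds with output $u$, and $k_i:=k$.
\end{quote}
By collection we may take $F$ to be $\Sigma^0_{m+1}$. Provably, $F$ is a partial function whose domain is an initial segment.

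In $(\mathbb N,Z)$, and hence in $\N$, this function is empty. Otherwise, since the $k_i$ decrease, there would be a last successful stage $i$, with output $u$, and the false sentence $\neg E(\underline i,\underline u)$ would have a proof from true sentences.

\emph{Claim.} Suppose $\A\models\PAZ$, the domain of $F$ in $\A$ is $\{0,\ldots,i-1\}$ with $i$ standard, and $u\in\A$. Then $\A$ has a $\Sigma^0_m$-elementary extension satisfying $\PAZ+E(i,u)$.

If $i>0$, stage $i-1$ has found a $k_{i-1}$-proof of a statement that is false in $\A$. By reflection, $k_{i-1}$ is non-standard. Suppose the Claim fails. By compactness there are a standard $k$ and a $\Pi^0_m$-formula $\pi$, with $\A\models\pi(u,\vec a)$ for some $\vec a$, such that the first $k$ axioms prove
\[\forall x\,\forall\vec y\,(\pi(x,\vec y\,)\to\neg E(\underline i,x)).\]
Substituting numerals for $u,\vec a$ inside $\A$ gives a $k$-proof of $\neg E(\underline i,\underline u)$. As $k$ is standard, stage $i$ succeeds in $\A$. This contradiction proves the Claim.

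\emph{Step 2.} Let $x\mathrel\epsilon u$ be a $\Delta_0$-formula saying that the $x$-th binary digit of $u$ is $1$. We build models $\A_i$ of $\PAZ$ in which $F$ has domain $\{0,\ldots,i-1\}$, starting with $\A_0:=\N$. Given $\A_i$, compactness provides an elementary extension with an element $u_i$ such that
\[\{x\in\A_i\mid x\mathrel\epsilon u_i\}=X.\]
Apply the Claim to this extension and $u_i$, and call the result $\A_{i+1}$. Since $\Sigma^0_{m+1}$-formulas are preserved upwards, $F$ is $\{(j,u_j)\mid j\leq i\}$ in $\A_{i+1}$.

Let $\N'$ be the union of the chain. By Tarski's chain argument, it is a $\Sigma^0_m$-elementary extension of each $\A_i$. A witness for an instance of $F$ in $\N'$ lies in some $\A_i$. So in $\N'$ the relation $F$ is exactly $\{(i,u_i)\mid i\in\omega\}$. Put
\[\mu_m(x):\leftrightarrow\forall i\,\forall u\,(F(i,u)\to x\mathrel\epsilon u).\]
If $x\in X$, then $x\mathrel\epsilon u_i$ for all $i$. Any other $x\in\N'$ belongs to some $\A_i$, and then $x\mathrel\epsilon u_i$ fails.
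\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{main}
Let $\Xi$ be a finite relational signature. There are a formula $\Old_n(r,x)$ and a parameter-free translation $\tau_n$ of $\Xi$ into $\Theta$, both of complexity $n+O(1)$, such that the following holds for every Vaught model $\M$, of any cardinality.
\begin{enumerate}[a.]
\item There are $\K\succ_n\M$ and $r\in K$ with $\Old_n(r,\K)=M$. Moreover, every relation $R\subseteq M^k$ equals $\{\vec a\in M^k\mid\K\models p(\vec a)\}$ for some $p\in K$. So every relation on $M$ is definable in $\K$ with parameters.
\item For every $\Xi$-structure $\mathcal S$, of any cardinality, there is a $\K\succ_n\M$ with $\tau_n(\K)\cong\mathcal S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\K_0$ from Lemma~\ref{closed}(b). It is a Vaught model, and $\Fin_{n+1}$ is correct in it by Theorem~\ref{fin}. Put $Z:=Z_{n+1}(\M)=Z_{n+1}(\K_0)$, $\mathfrak N:=(\mathbb N,Z)$ and $\nu:=\nu_{n+1}$. Note that $\K_0$ and $\mathfrak N$ have the same universe.

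\emph{Step 1: describing $\K_0$ in $\mathfrak N$.} Fix a constant $c\geq1$ such that the formulas of $\nu$, put in prenex form, are $\Sigma_{n+c}$. The $\Sigma_{n+1}$-diagram of $\K_0$ is recursive in the jump of $Z$. So, by Post's theorem, for each $\varphi\in\Sigma_{n+c}\cup\Pi_{n+c}$ the relation $\varphi(\K_0)$ is defined in $\mathfrak N$ by a $\Sigma^0_{c+2}$-formula $\varphi^\ast$. We take $(x=y)^\ast$ to be $x=y$. Let $\card(t,x)$ be the $L$-formula saying that there are exactly $x$ numbers $u$ with $(u\in t)^\ast$. The following statements are true in $\mathfrak N$.
\begin{enumerate}[(1)]
\item On $\Sigma_{n+c}\cup\Pi_{n+c}$, the operation $\ast$ commutes, up to equivalence, with the connectives and quantifiers. For example, $\forall\vec x\,((\exists y\,\psi)^\ast\leftrightarrow\exists y\,\psi^\ast)$.
\item $\card$ is a function from $\Fin_{n+1}^\ast$ onto the universe. For each predicate $P$ of $L$, identity included, and all $\vec t$ in its domain, $(P^\nu)^\ast(\vec t\,)$ holds iff $P$ holds of the $\card$-values of $\vec t$.
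\item For every $b$ there is an $r$ such that $\rel_2^\ast(r,t,x)$ always implies $\card(t,x)$, and every $x<b$ has a $t$ with $\rel_2^\ast(r,t,x)$.
\end{enumerate}
Statement (2) is Lemma~\ref{arith}. For (3), choose $t_x$ of size $x$ for each $x<b$, and let $r$ code the finite relation $\{(t_x,x)\mid x<b\}$ in $\K_0$.

The formulas $\varphi^\ast$ depend on $\M$, but the bound on their complexity does not. So there is an $m\geq c+2$, independent of $n$ and $\M$, such that all the sentences (1)--(3) are $\Sigma^0_m$. Put $\mu:=\mu_m$.

\emph{Step 2: transfer.} Let $\A$ be a $\Sigma^0_m$-elementary extension of $\mathfrak N$. It satisfies (1)--(3). Let $\K_0^\A$ be the $\Theta$-structure on the universe of $\A$ in which each predicate $P$ is interpreted by $P^\ast$. By (1) and induction on formulas,
\[\varphi(\K_0^\A)=\varphi^\ast(\A)\qquad\text{for }\varphi\in\Sigma_{n+c}\cup\Pi_{n+c}.\]
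This has two consequences. First, if $\A'$ is a $\Sigma^0_m$-elementary extension of $\A$, then $\K_0^\A\prec_n\K_0^{\A'}$. Secondly, by (2), $\card$ induces an isomorphism from $\nu(\K_0^\A)$ onto $\A$.

\emph{Step 3: embedding $\M$.} We claim that there is an $\N\succ\mathfrak N$ containing (a copy of) $M$, an element $b$, and an element $p_R$ for each relation $R$ on $M$, such that in $\N$:
\begin{itemize}
\item $\varphi^\ast(\vec a)$ holds whenever $\varphi\in\Sigma_{n+1}$ and $\M\models\varphi(\vec a)$;
\item $a<b$ for all $a\in M$;
\item $\rel_k^\ast(p_R,\vec a)$ holds iff $\vec a\in R$, for all $R\subseteq M^k$ and $\vec a\in M^k$.
\end{itemize}
By compactness it suffices to satisfy finitely many of these demands in $\mathfrak N$. Those of the first kind, together with the distinctness of the elements mentioned, amount to one $\Sigma_{n+1}$-sentence true in $\M$. It is true in $\K_0$, which provides values for these elements. Then choose $b$ large, and let each $p_R$ code the required finite relation. This proves the claim. By Step 2, $\M\prec_n\K_0^\N$.

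\emph{Step 4: proof of (a).} Apply Lemma~\ref{subset} to $\N$ with $X:=M$, obtaining $\N'$, and put $\K:=\K_0^{\N'}$. By Steps 2 and 3, $\M\prec_n\K$, and each $p_R$ cuts out $R$ on $M$. Choose $r$ for $b$ by applying (3) in $\N'$. Define
\[\Old_n(r,x):\leftrightarrow\exists t\,(r(t,x)\wedge\mu^\nu(t)).\]
If $\K\models r(t,x)$, then $\card(t,x)$ holds in $\N'$. So, by the isomorphism of Step 2,
\[\K\models\mu^\nu(t)\iff\N'\models\mu(x)\iff x\in M.\]
Since every $x\in M$ is below $b$, it has such a $t$. Hence $\Old_n(r,\K)=M$.

\emph{Step 5: proof of (b).} Let $P_1,\ldots,P_l$ be the predicates of $\Xi$. Enlarging $\N$ elementarily, we may assume that the universe $S$ of $\mathcal S$ is a subset of $\N$. Code tuples by iterating the polynomial $\langle x,y\rangle:=(x+y)^2+x$. Apply Lemma~\ref{subset} with
\[X:=\{\langle0,a\rangle\mid a\in S\}\cup\{\langle j,\langle\vec a\rangle\rangle\mid 1\leq j\leq l,\ \mathcal S\models P_j(\vec a)\}.\]
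Pairing is injective in the resulting $\N'$, since this is a $\Pi^0_1$-property. So the formulas $\mu(\langle0,x\rangle)$ and $\mu(\langle j,\langle\vec x\rangle\rangle)$ define $\mathcal S$ in $\N'$. Let $\tau_n$ be the composition of this translation with $\nu$. For $\K:=\K_0^{\N'}$ we have $\M\prec_n\K$ and $\tau_n(\K)\cong\mathcal S$, by Step 2.

Finally, $\mu$ is one fixed formula and $\nu$ does not depend on $\M$. So $\Old_n$ and $\tau_n$ do not depend on $\M$ or $\mathcal S$, and have complexity $n+O(1)$.
\end{proof}

Part (a) yields a small-is-very-small principle in which the numerals are replaced by any set of constants.

\begin{corollary}
Let $U$ be an $n$-restricted Vaught theory, let $\mathcal D$ be a non-empty set of its constants, of any cardinality, and let $B(x)$ be $\Sigma_n$, possibly with constants. Write $D(r,p,x)$ for $\Old_n(r,x)\wedge p(x)$. Suppose that $\exists x\,(D(r,p,x)\wedge B(x))$ holds whenever $\K\models U$ and $D(r,p,\K)$ is exactly the set of values of the constants in $\mathcal D$. Then $U\vdash B(d_0)\vee\dots\vee B(d_k)$ for some $d_0,\ldots,d_k\in\mathcal D$.
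\end{corollary}

\begin{proof}
Otherwise $U+\{\neg B(d)\mid d\in\mathcal D\}$ has a model $\M$. Theorem~\ref{main}(a) gives $\K\succ_n\M$ and $r,p$ that contradict the hypothesis.
\end{proof}

\begin{corollary}\label{universal}
Let $U$ be a consistent $n$-restricted Vaught theory. Every $\Xi$-structure is isomorphic to $\tau_n(\K)$ for some $\K\models U$. Consequently, for every $\Xi$-theory $V$ and every $\Xi$-sentence $\varphi$,
\[U+V^{\tau_n}\vdash\varphi^{\tau_n}\iff V\vdash\varphi.\]
Here $V^{\tau_n}$ includes the translations of the identity axioms.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(b) to any model of $U$. The equivalence follows by the Completeness Theorem.
\end{proof}

For example, $\mathrm I\Sigma_1+\mathsf{incon}(\mathrm I\Sigma_1)$ has, for every ordinal $\alpha>0$, a model that interprets $(V_\alpha,\in)$ without parameters. Corollary~\ref{universal} is a counterpart for models of the faithful interpretability theorems of Friedman and Visser \cite{Sm,Vi05}. It also extends the incompleteness theorem of \cite{EV} from sequential theories to Vaught theories.

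\section{Limits of the Principle}\label{limits}

Let $B_0(x)$ say that $x$ is a $\PA$-proof of a contradiction. Suppose a consistent theory interprets $\mathrm I\Sigma_1+\mathsf{incon}(\PA)$ and proves that a cut $J$ contains all the numbers. Then it proves $\exists x\in J\,B_0(x)$ and refutes each $B_0(\underline q)$. So even the original principle fails for $J$. As in \cite{Vi18}, the theory $\PA+\mathsf{incon}(\PA)$ shows that restrictedness is needed. The same test shows that the complexity of $J_n$ is optimal up to an additive constant.

\begin{theorem}
For all sufficiently large $n$, there is a consistent $(n+3)$-restricted sequential theory in the language of arithmetic such that the small-is-very-small principle for $B_0$ fails on every $\Sigma_n$-definable cut of its numbers.
\end{theorem}

\begin{proof}
Take the finitely axiomatized theory $\mathrm I\Sigma_1+\mathsf{incon}(\PA)$ and add induction for $\Sigma_n$-formulas. The added axioms are $\Pi_{n+2}$. The result is contained in $\PA+\mathsf{incon}(\PA)$, so it is consistent. It proves that every $\Sigma_n$-definable cut contains all the numbers.
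\end{proof}

Next we show that it is not enough for a restricted theory to interpret arithmetic.

\begin{theorem}\label{counter}
There is a consistent, restricted, recursively enumerable theory $U$ of finite signature, with an interpretation $N$ of $\PA$, such that the small-is-very-small principle for $B_0$ fails on every $U$-definable $N$-cut.
\end{theorem}

\begin{proof}
Let $A_0(x),A_1(x),\ldots$ list the arithmetical formulas in one variable. The theory $U$ says that a unary predicate $N$ carries a model of $\PA+\mathsf{incon}(\PA)$, that $f$ maps the complement of $N$ into $N$, and that $g$ is a permutation of that complement preserving the fibres of $f$. The arithmetical predicates hold only within $N$, and $f$ and $g$ are given by their graphs. Let $C_k(x)$ be the existential formula saying that the fibre over $x$ contains a $g$-cycle of length $k$. We add axioms saying that each fibre has at most one cycle of each finite length and that, for all $x\in N$,
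\[C_{2k+2}(x)\qquad\text{and}\qquad C_{2k+1}(x)\leftrightarrow A_k^N(x)\qquad(k\in\omega).\]
We can attach such fibres to any model of $\PA+\mathsf{incon}(\PA)$, so $U$ is consistent.

Using polynomial pairing and the $C_{2k+1}$, we find for each arithmetical $A(\vec x)$ an existential formula $\widetilde A(\vec x)$ that is $U$-provably equivalent to $A^N$ on $N$. In the axioms of $U$, replace each $A^N$ by $\widetilde A$, and add the Tarski clauses for the operation $A\mapsto\widetilde A$, including the atomic ones. These sentences are theorems of $U$ of bounded complexity. By induction on $A$ they imply that $A^N$ and $\widetilde A$ are equivalent on $N$, so they axiomatize $U$. Thus $U$ is restricted.

Let $\M$ be a countable recursively saturated model of $U$; see \cite{Ka} for the facts about such models that we use. Every fibre has arbitrarily long finite cycles, and so, by recursive saturation, infinitely many infinite orbits. Hence the isomorphism type of the fibre over $a$ is determined by the arithmetical type of $a$. It follows that every automorphism of $N(\M)$ extends to $\M$.

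Let $J(x)$ be any formula defining a subset of $N$. Suppose no parameter-free arithmetical formula defines the same subset. Then, for each $k$, there are $a\in J$ and $a'\in N\setminus J$ that agree on $A_0,\ldots,A_k$. By recursive saturation, there are such $a,a'$ with the same arithmetical type. Since $N(\M)$ is countable and recursively saturated, it has an automorphism taking $a$ to $a'$. This extends to $\M$, a contradiction.

So $J$ is arithmetically definable in $N(\M)$, and if it is a cut, then it is all of $N$ by induction. Every consistent completion of $U$ has a countable recursively saturated model. Hence $U$ proves, of each of its definable $N$-cuts, that it contains all the numbers.
\end{proof}

\begin{question}
Can the theory in Theorem~\ref{counter} be finitely axiomatized?
\end{question}

\begin{question}
Suppose membership is atomic. What is the least $c$ such that, for all large $n$, Theorem~\ref{fin} holds with a $\Sigma_{n+c}$-formula in place of $\Fin_n$?
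\end{question}

\end{document}
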